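\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]

\title{\bf Functional convex order for martingale diffusions:\\ a duality approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pag\`es' theorem that two martingale diffusions whose
coefficients are separated by a convex function are ordered for every convex
functional of their paths. The proof stays in continuous time and has two steps:
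(a) a subgradient inequality tells when to reverse the noise driving the smaller
diffusion; (b) the larger diffusion is conditioned on its own noise and then run
with this modified noise. No Euler scheme, propagation of convexity or functional
limit theorem is needed, and the assumptions of continuity of the coefficients and
of weak uniqueness disappear. The argument also gives the corresponding results for
L\'evy driven equations and for American options.
\end{abstract}

\noindent{\em 2020 AMS Classification.} Primary: 60E15, 60H10; secondary: 60G40,
60G51, 91G20.

\section{Introduction}

Our purpose is to prove the {\em functional convex order} theorem of
Pag\`es~\cite{Pag} directly in continuous time, from basic facts on convex
functions and stochastic integrals.

A process $X$ is smaller than a process $Y$ in this order if
$\E\,F(X)\le\E\,F(Y)$ for all convex functionals $F$ of the whole path with
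polynomial growth. The theorem asserts that this is so for
\[
dX_t=\sigma(t,X_t)\,dB_t,\qquad dY_t=\theta(t,Y_t)\,dW_t,\qquad X_0=Y_0=x,
\]
as soon as $0\le\sigma\le\kappa\le\theta$ for a function $\kappa$ which is convex
in space. In financial terms, it compares the prices of all options with a convex
path-dependent payoff in two local volatility models.

Comparisons for functions of the terminal value go back to Hajek~\cite{Haj}. They
were developed by El~Karoui, Jeanblanc and Shreve~\cite{EJS}, Hobson~\cite{Hob},
and Bergenthum and R\"uschendorf~\cite{BR1}, and an elementary approach has just
been proposed in~\cite{BLU}. Some path-dependent payoffs are treated
in~\cite{BR2}. General convex functionals behave differently from functions of the
terminal value: Jourdain and Pag\`es~\cite{JP1} show that convexity of the
coefficient is superfluous for one date but nearly necessary for two. Functional
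It\^o calculus yields comparisons when the value functional is known to be smooth
and vertically convex~\cite{KR}.

The proofs of the general statement that we know all follow the route
of~\cite{Pag}. One propagates convexity along Euler schemes by induction, compares
the schemes, and passes to the limit. For Lipschitz coefficients the last step can
rely on strong convergence, as in~\cite{LP,JP2,JP1}; see also~\cite{CDX}. For the
weak solutions considered in~\cite{Pag}, it takes uniform moment bounds for the
schemes, tightness, an interpolation lemma, and the identification of the limit
through the convergence theorem for stochastic integrals of~\cite{JMP} and weak
uniqueness.

We replace both the induction and the passage to the limit by the following two
observations.

\smallskip
-- The quantity $\E\,F(x+\int_0^{\cdot}K\,dB)$ is a convex function of the
integrand $K$. From a subgradient of this function, one application of the
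contraction principle produces a predictable sign $\varepsilon$ with the following
property. If $U$ starts from $x$, is driven by the Brownian motion
$\int_0^{\cdot}\varepsilon\,dB$ and has volatility at least $\kappa(t,U_t)$, then
$\E\,F(X)\le\E\,F(U)$.

\smallskip
-- By Jensen's inequality, $U=\E(Y\,|\,W)$ has volatility at least
$\kappa(t,U_t)$ and satisfies $\E\,F(U)\le\E\,F(Y)$. As it is a functional of $W$
alone, it can be driven by any other Brownian motion, in particular by
$\int_0^{\cdot}\varepsilon\,dB$.

\smallskip
Both ingredients have antecedents. The equation which defines $\varepsilon$ is an
adjoint equation in the sense of Bismut~\cite{Bis}. We solve it with the weighted
norm familiar from backward SDEs~\cite{PP,EPQ}, and we use it as in the proof of
the sufficient maximum principle (see~\cite[Section~4.1]{Pha}). The second
observation has an analogue for drifts in Lanconelli~\cite{Lan}, where a
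projection of a weak solution is shown to satisfy a differential inequality
involving the convex envelope of the drift. To our knowledge, their use to prove
convex order is new. Unlike the method of~\cite{Pag}, ours does not show that the
Euler schemes are themselves ordered, a fact of independent numerical interest.

Section~\ref{sec:W} contains the complete proof of the main theorem.
Section~\ref{sec:Levy} adapts it to L\'evy driven equations and
Section~\ref{sec:Amer} to optimal stopping.

\medskip
\noindent{\sc Notation:}
$\bullet$ ${\cal C}$ and $\D$ are the spaces of continuous and of c\`adl\`ag
functions from $[0,T]$ to $\R$. They carry the norm $\|\cdot\|_{\sup}$ and the
$\sigma$-field generated by the coordinates (on $\D$, this is the Borel
$\sigma$-field of the Skorokhod topology). A functional $F$ has
{\em $p$-polynomial growth} if $|F(\alpha)|\le C(1+\|\alpha\|_{\sup}^p)$.

\noindent$\bullet$ Each weak solution comes with its own filtered probability
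space, which satisfies the usual conditions. Its driving noise is adapted, with
increments after time $s$ independent of $\F_s$.

\noindent$\bullet$ On a given filtered space, $\HH^p$ is the space of predictable
processes $K$ such that $\E\int_0^T|K_t|^pdt<+\infty$. Integrands are identified
and compared $dt\otimes d\P$-a.e. The {\em elementary} processes
$\xi\one_{(s,u]}$, with $\xi$ bounded and $\F_s$-measurable, span a dense subspace
of $\HH^p$.

\noindent$\bullet$ $\kappa(U)$ stands for the process $(\kappa(t,U_t))_{t\in[0,T]}$,
and $\E(\,\cdot\,|\,W)$ is the conditional expectation given the whole path of $W$.

\smallskip
We will use the following standard fact (see~\cite[Chapter~I]{ET}). A convex
function $J$ on a normed space which is bounded on bounded sets is continuous, and
has a {\em subgradient} at every point $H$, that is, a continuous linear form $g$
such that $J(K)-J(H)\ge g(K-H)$ for all $K$.

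\section{Functional convex order}

\subsection{Brownian martingale diffusions}\label{sec:W}

\begin{Thm}\label{thm:W}
Let $\sigma,\kappa,\theta:[0,T]\times\R\to\R$ be Borel functions such that
$\kappa(t,\cdot)$ is convex for every $t$ and, for some constant $L$,
\begin{equation}\label{eq:hyp}
|\sigma(t,y)|\le\kappa(t,y)\le\theta(t,y)\le L(1+|y|),\qquad (t,y)\in[0,T]\times\R.
\end{equation}
Let $X$ and $Y$ be any weak solutions of
\[
dX_t=\sigma(t,X_t)\,dB_t,\qquad dY_t=\theta(t,Y_t)\,dW_t,\qquad X_0=Y_0=x,
\]
where $B$ and $W$ are standard Brownian motions. Then, for every convex functional
$F:{\cal C}\to\R$ with polynomial growth,
\[
\E\,F(X)\le\E\,F(Y).
\]
\end{Thm}

\noindent{\bf Remark.} This contains all the claims of~\cite[Theorem~2.1]{Pag}.
Claim $(a)$ there is the case $\sigma\ge0$, claim $(a')$ corresponds to
$\kappa=\sigma$ or $\kappa=\theta$, and claim $(b)$ to $\kappa=\theta$.

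\medskip
Fix $p\ge2$ such that $F$ has $p$-polynomial growth. The Burkholder--Davis--Gundy
and H\"older inequalities give a constant $c$ such that, for every Brownian motion
$B$ and every $K\in\HH^p$,
\begin{equation}\label{eq:BDG}
\E\sup_{s\le t}\Big|\int_0^sK_u\,dB_u\Big|^p\le c\,\E\int_0^t|K_s|^p\,ds,
\qquad t\in[0,T].
\end{equation}
By localization and Gronwall's lemma, \eqref{eq:hyp} and~\eqref{eq:BDG} imply as
usual that $\|X\|_{\sup}$ and $\|Y\|_{\sup}$ lie in $L^p$. Hence $\sigma(X)$ and
$\theta(Y)$ lie in $\HH^p$.

The first step takes place on the space of $(X,B)$.

\begin{Pro}[Choice of a sign]\label{pro:sign}
There is a predictable process $\varepsilon$ with values in $\{-1,1\}$ such that
$\E\,F(X)\le\E\,F(U)$ whenever
\begin{equation}\label{eq:super}
U=x+\int_0^{\cdot}\varepsilon K\,dB\quad\mbox{with}\quad K\in\HH^p
\quad\mbox{and}\quad K\ge\kappa(U).
\end{equation}
\end{Pro}

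\noindent{\bf Proof.} Fix $\lambda>cL^p$ and give $\HH^p$ the norm of
$L^p(e^{-\lambda t}dt\otimes d\P)$. Its dual is $\HH^{p'}$, $p'=\frac p{p-1}$, for
the pairing $\langle q,K\rangle=\E\int_0^Te^{-\lambda t}q_tK_t\,dt$. Set
$IK=\int_0^{\cdot}K\,dB$. By~\eqref{eq:BDG} and Fubini's theorem,
\[
\|IK\|^p\le c\int_0^Te^{-\lambda t}\int_0^t\E|K_s|^p\,ds\,dt
\le\frac c\lambda\,\|K\|^p .
\]
So $I$ is an operator on $\HH^p$, and its adjoint satisfies $L\|I^*\|=L\|I\|<1$.

The function $K\mapsto\E\,F(x+IK)$ is convex on $\HH^p$, and bounded on bounded
sets by~\eqref{eq:BDG}. Let $g\in\HH^{p'}$ be a subgradient at $H=\sigma(X)$. Let
$a_t$ be the right derivative of $\kappa(t,\cdot)$ at $X_t$. The process $a$ is
predictable, and $|a|\le L$ since a convex function lying between $0$ and
$L(1+|y|)$ has its slopes in $[-L,L]$. Therefore $q\mapsto g+I^*(a|q|)$ is a
strict contraction of $\HH^{p'}$. Let $q$ be its fixed point,
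\begin{equation}\label{eq:adjoint}
q=g+I^*(a|q|),
\end{equation}
and set $\varepsilon=1$ on $\{q\ge0\}$ and $\varepsilon=-1$ on $\{q<0\}$.

Let $K$ and $U$ satisfy~\eqref{eq:super}. Then $I(\varepsilon K-H)=U-X$ and
\begin{equation}\label{eq:two}
q\,\varepsilon K=|q|K\ge|q|\,\kappa(U),\qquad qH\le|q|\,\kappa(X).
\end{equation}
Using in turn the definition of $g$, \eqref{eq:adjoint}, \eqref{eq:two} and the
convexity of $\kappa(t,\cdot)$, we get
\begin{align*}
\E\,F(U)-\E\,F(X)&\ge\langle g,\varepsilon K-H\rangle\\
&=\langle q,\varepsilon K-H\rangle-\langle a|q|,U-X\rangle\\
&\ge\big\langle|q|,\;\kappa(U)-\kappa(X)-a\,(U-X)\big\rangle\;\ge\;0.\qquad\Box
\end{align*}

The second step extracts from $Y$ a process to which the proposition applies.

\begin{Lem}[Conditioning on the noise]\label{lem:cond}
There is a predictable functional $k$ on the canonical path space with the
following property. For every Brownian motion $N$ on any filtered space, the
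processes $K=k(\cdot,N)$ and $U=x+\int_0^{\cdot}K\,dN$ satisfy
\[
K\in\HH^p,\qquad K\ge\kappa(U)\qquad\mbox{and}\qquad\E\,F(U)\le\E\,F(Y).
\]
\end{Lem}

\noindent{\bf Proof.} For a given $k$, the joint law of $(N,U)$ is the same for
all $N$. So we may work on the space of $(Y,W)$, with $N=W$.

For $\Theta\in\HH^p$, let $\bar\Theta_t=\E(\Theta_t\,|\,W)$. More precisely,
$\bar\Theta$ is the conditional expectation of $\Theta$ given $(t,W)$ under
$dt\otimes d\P$. We claim that $\bar\Theta$ is a predictable functional of $W$ and
that
\begin{equation}\label{eq:proj}
\E\Big(\int_0^t\Theta\,dW\,\Big|\,W\Big)=\int_0^t\bar\Theta\,dW,\qquad t\in[0,T].
\end{equation}
For an elementary process $\Theta=\xi\one_{(s,u]}$, both assertions follow from
$\E(\xi\,|\,W)=\E(\xi\,|\,W_v,\,v\le s)$, which holds because the increments of
$W$ after $s$ are independent of $\F_s$. They extend to $\HH^p$ by linearity and
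density, thanks to~\eqref{eq:BDG} and $\|\bar\Theta\|\le\|\Theta\|$.

Take $\Theta=\theta(Y)$ and define $k$ by $K=k(\cdot,W)=\bar\Theta$.
By~\eqref{eq:proj}, the path $U$ is the mean of the conditional law of $Y$ given
$W$. Jensen's inequality for this law gives
\[
K_t\ge\E\big(\kappa(t,Y_t)\,|\,W\big)\ge\kappa(t,U_t)
\qquad\mbox{and}\qquad F(U)\le\E\big(F(Y)\,|\,W\big).\qquad\Box
\]

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:W}.} Let $\varepsilon$ be given by
Proposition~\ref{pro:sign}. By L\'evy's characterization,
$N=\int_0^{\cdot}\varepsilon\,dB$ is a Brownian motion. The processes $K$ and $U$
which Lemma~\ref{lem:cond} attaches to $N$ satisfy~\eqref{eq:super}. Hence
$\E\,F(X)\le\E\,F(U)\le\E\,F(Y)$.\quad$\Box$

\bigskip
\noindent{\bf Remarks.} $\bullet$ The Markovian form of the equations plays no
role. The same proof compares $X=x+\int_0^{\cdot}H\,dB$ and
$Y=x+\int_0^{\cdot}\Theta\,dW$ for all integrands in $\HH^p$ such that
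$|H|\le\kappa(X)$ and $\kappa(Y)\le\Theta$.

\smallskip
\noindent$\bullet$ To see the link with stochastic control, take
$F(\alpha)=f(\alpha(T))$ with $f$ smooth, in a Brownian filtration. In terms of
$Q_t=e^{-\lambda t}q_t$, Equation~\eqref{eq:adjoint} is then the backward SDE
$-dP_t=a_t|Q_t|\,dt-Q_t\,dB_t$, $P_T=f'(X_T)$.

\subsection{L\'evy driven diffusions}\label{sec:Levy}

Let $Z$ be a martingale L\'evy process with L\'evy measure $\nu$, and let $p>1$.
We assume one of the following:
\begin{itemize}
\item[$(i)$] $p\ge2$ and $\int_{|z|\ge1}|z|^p\,\nu(dz)<+\infty$;
\item[$(ii)$] $p<2$, $Z$ has no Brownian component and
$\int|z|^p\,\nu(dz)<+\infty$.
\end{itemize}

\begin{Thm}\label{thm:Levy}
Let $\sigma,\kappa,\theta$ be as in Theorem~\ref{thm:W}, and assume that
$(a)$~$\sigma\ge0$ or $(b)$~$Z$ is symmetric. Let $X$ and $Y$ be any weak
solutions of
\[
dX_t=\sigma(t,X_{t-})\,dZ_t,\qquad dY_t=\theta(t,Y_{t-})\,d\widehat Z_t,
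\qquad X_0=Y_0=x,
\]
where $\widehat Z$ has the law of $Z$. Then $\E\,F(X)\le\E\,F(Y)$ for every
measurable convex functional $F:\D\to\R$ with $p$-polynomial growth.
\end{Thm}

\noindent{\bf Remarks.} $\bullet$ This contains~\cite[Theorem~2.2]{Pag} (use the
exponent $p\vee2$ when $Z$ has a Brownian component). The a.s.\ Skorokhod
continuity of $F$ required there is not needed.

\smallskip
\noindent$\bullet$ In that statement $\theta$ is continuous, but $\kappa$ is not
assumed measurable in $t$. One may then replace $\kappa(t,\cdot)$ by the convex
envelope of $\theta(t,\cdot)$, namely
\[
y\longmapsto\inf_{u,v>0}\frac{v\,\theta(t,y-u)+u\,\theta(t,y+v)}{u+v}.
\]
It lies between $\kappa$ and $\theta$, and it is upper semicontinuous in $(t,y)$,
hence Borel.

\medskip
Since $(\D,\|\cdot\|_{\sup})$ is not separable, Jensen's inequality on this space
calls for a justification. It follows from the known form of the dual of $\D$
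(see~\cite{Pes}); we include a direct argument.

\begin{Lem}\label{lem:Jensen}
Let $F$ be as in Theorem~\ref{thm:Levy} and let $\xi$ be a random element of $\D$
with $\|\xi\|_{\sup}\in L^p$. Then $m:t\mapsto\E\,\xi_t$ belongs to $\D$ and
$F(m)\le\E\,F(\xi)$.
\end{Lem}

\noindent{\bf Proof.} Dominated convergence gives $m\in\D$. Let $\ell$ be a
subgradient of $F$ at $m$. It suffices to show that $\ell(\xi)$ is measurable with
mean $\ell(m)$.

The function $\varphi(s)=\ell(\one_{[s,T]})$ has total variation at most
$\|\ell\|$, hence countably many discontinuities. Choose finite sets
$\pi_n\supset\{0,T\}$ increasing to a dense subset of $[0,T]$ which contains them.
Set $(P_n\alpha)(t)=\alpha\big(\max(\pi_n\cap[0,t])\big)$. For
$\alpha=\one_{[s,T]}$ we have
$\ell(P_n\alpha)=\varphi\big(\min(\pi_n\cap[s,T])\big)\to\varphi(s)=\ell(\alpha)$.
These indicators span a dense subspace of $\D$ and $\|P_n\|\le1$, so
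$\ell(P_n\alpha)\to\ell(\alpha)$ for every $\alpha\in\D$. As $\ell\circ P_n$ is a
finite linear combination of coordinates, $\E\,\ell(P_n\xi)=\ell(P_nm)$. We
conclude by dominated convergence.\quad$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:Levy}.} Inequality~\eqref{eq:BDG} holds
with $Z$ in place of $B$. In case $(i)$, this follows for the jump part from
Kunita's inequality~\cite[Theorem~4.4.23]{App} and H\"older's inequality. In case
$(ii)$, it follows from the Burkholder--Davis--Gundy inequality and
\[
\E\Big(\sum_{s\le t}K_s^2(\Delta Z_s)^2\Big)^{\frac p2}
\le\E\sum_{s\le t}|K_s\Delta Z_s|^p
=\int|z|^p\,\nu(dz)\;\E\int_0^t|K_s|^p\,ds .
\]
A c\`adl\`ag adapted process agrees $dt\otimes d\P$-a.e.\ with its predictable
process of left limits. With this identification and Lemma~\ref{lem:Jensen}, the
moment bounds, Proposition~\ref{pro:sign} and Lemma~\ref{lem:cond} hold with the
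same proofs. Here $Z$ and $\widehat Z$ replace $B$ and $W$, and $N$ is any L\'evy
process with the law of $Z$.

L\'evy's characterization is replaced by the following criterion
(see~\cite[Theorem~II.4.15 and Corollary~II.4.19]{JS}). Let $N$ be a martingale
null at $0$. If its continuous part has the same bracket as that of $Z$, and its
jump measure has compensator $dt\,\nu(dz)$, then $N$ is a L\'evy process in the
given filtration, with the law of $Z$.

\smallskip
\noindent$(b)$ If $Z$ is symmetric, the criterion applies to
$N=\int_0^{\cdot}\varepsilon\,dZ$ and we conclude as for Theorem~\ref{thm:W}.

\smallskip
\noindent$(a)$ Instead of reversing the noise, we switch to an independent copy.
In the proof of Proposition~\ref{pro:sign}, replace $|q|$ by $q^+$ throughout and
set $\varepsilon=\one_{\{q\ge0\}}$. The map $q\mapsto q^+$ is still $1$-Lipschitz,
and~\eqref{eq:two} still holds since $q\varepsilon=q^+$ and $0\le H\le\kappa(X)$.
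So the proposition is true for a $\{0,1\}$-valued $\varepsilon$.

Take the product of the filtered space of $(X,Z)$ with a second one carrying a
copy $Z'$ of $Z$, and let $\E'$ denote integration over the second factor. The
criterion applies to
\[
N=\int_0^{\cdot}\varepsilon\,dZ+\int_0^{\cdot}(1-\varepsilon)\,dZ'.
\]
Let $K$ and $U$ be attached to $N$ by Lemma~\ref{lem:cond}. For every
$\Theta\in\HH^p$ on the product, $\E'\Theta$ lies in $\HH^p$ on the first factor,
and
\[
\E'\int_0^t\Theta\,dZ=\int_0^t\E'\Theta\,dZ,\qquad\E'\int_0^t\Theta\,dZ'=0.
\]
Like~\eqref{eq:proj}, this is clear for elementary processes and extends by
density. Hence $\E'U=x+\int_0^{\cdot}\varepsilon\,\E'K\,dZ$, and
$\E'K\ge\kappa(\E'U)$ by Jensen's inequality. Thus the pair $(\E'K,\E'U)$
satisfies~\eqref{eq:super}. By Proposition~\ref{pro:sign}, Lemma~\ref{lem:Jensen}
and Lemma~\ref{lem:cond} respectively,
\[
\E\,F(X)\le\E\,F(\E'U)\le\E\,F(U)\le\E\,F(Y).\qquad\Box
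\]

\section{Convex order for the {\em r\'eduite} and American options}\label{sec:Amer}

The process $U$ was built on the filtered space of $X$ or on a product extension
of it, so every stopping time for $X$ can be used for $U$. This gives the
comparison of American option prices of~\cite[Proposition~4.2 and
Theorem~4.2]{Pag} (the latter read with non-negative coefficients), with no
convergence theorem for Snell envelopes. We write
$\alpha^t=\alpha(\cdot\wedge t)$.

\begin{Pro}
Let $X$ and $Y$ be as in Theorem~\ref{thm:W} (with any $p\ge2$) or as in
Theorem~\ref{thm:Levy}. Let $G(t,\alpha)\ge0$ be jointly measurable and convex in
$\alpha$, with $p$-polynomial growth uniformly in $t$. Assume that
$t\mapsto G(t,\alpha^t)$ is c\`adl\`ag for every path $\alpha$. Then
\[
\sup_\tau\E\,G(\tau,X^\tau)\le\sup_\rho\E\,G(\rho,Y^\rho),
\]
where $\tau$ and $\rho$ range over the $[0,T]$-valued stopping times of the
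filtered spaces of $X$ and $Y$ respectively.
\end{Pro}

\noindent{\bf Proof.} Fix $\tau$. The function
$K\mapsto\E\,G\big(\tau,(x+IK)^\tau\big)$ is convex and bounded on bounded sets,
which is all that Proposition~\ref{pro:sign} uses about $F$. The preceding proofs
therefore provide a noise $N$ such that the process $U$ of Lemma~\ref{lem:cond}
satisfies
\[
\E\,G(\tau,X^\tau)\le\E\,G(\tau,U^\tau).
\]
(In case $(a)$ of Theorem~\ref{thm:Levy}, Lemma~\ref{lem:Jensen} applies because
$\tau$ does not depend on the second factor.)

Let $S$ be the Snell envelope of $(G(t,U^t))_{t\in[0,T]}$ in the augmented natural
filtration of $N$. It is a c\`adl\`ag supermartingale which dominates this
process, and $\E\,S_0=\sup_\rho\E\,G(\rho,U^\rho)$ over the stopping times of that
filtration (see~\cite[Appendix~D]{KS}). It remains a supermartingale in the
ambient filtration, since the increments of $N$ after $s$ are independent of
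$\F_s$. Hence $\E\,G(\tau,U^\tau)\le\E\,S_\tau\le\E\,S_0$.

Finally, $\E\,S_0$ depends only on the law of $(N,U)$. We may thus compute it with
$N$ equal to the noise driving $Y$, in which case $U=\E(Y\,|\,N)$. A stopping time
$\rho$ of the filtration of $N$ is a.s.\ a function of $N$, so Jensen's inequality
given $N$ yields $\E\,G(\rho,U^\rho)\le\E\,G(\rho,Y^\rho)$.\quad$\Box$

\end{document}
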